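# Sections of the radical and Newton's method

Claude

*Autonomous unpublished manuscript*

**Summary.** The splitting theorem of André and Kahn has a linear part and a monoidal part. We give a short proof of the linear part in full generality. The monoidal part is false as stated, and we give counterexamples to each of its assertions. It holds for *symmetric* sections of Kimura categories, which is the form needed for motives and algebraic groups. We prove this form by a Newton iteration, which replaces the geometry of homogeneous spaces and the completions in O'Sullivan's proof. The generalised Jacobson–Morozov theorem follows at full strength.

## Introduction

Two classical theorems lift a residue ring. Wedderburn's lifts a separable algebra through a nilpotent ideal. Cohen's [3] lifts the residue field of a complete local ring containing $\mathbf Q$: one takes a maximal subfield and applies Hensel's lemma. André and Kahn [1] modelled their study of the radical of a category on the first theorem. We use the first for linear categories and the second for symmetric monoidal ones.

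Let $K$ be a field, $\mathcal A$ a Wedderburn $K$-category, and $\pi:\mathcal A\to\mathcal A/\mathrm{rad}$ the projection. The main theorem of [1] (Théorème 2, made up of 12.1.1, 13.2.1 and 15.3.5) makes three assertions.

* **(a)** $\pi$ has a section, unique up to conjugation.
* **(b)** If $\mathcal A$ is monoidal, with $\mathrm{End}(\mathbf 1)=K$ and monoidal radical, then $\pi$ has a monoidal section, unique up to monoidal isomorphism.
* **(c)** If moreover $\mathcal A$ is symmetric and $\operatorname{char}K\ne2$, every monoidal section is symmetric.

This statement cannot be proved at full strength. The first part of this paper shows the following (1.3.1 and §2).

**Theorem 1.** *Assertion* (a) *is true. The existence in* (b) *fails over every field. The uniqueness in* (b)*, and assertion* (c)*, fail even for $\mathrm{Rep}(\mathbb G_a\times\mathbb G_m)$ in characteristic zero. There is also a rigid symmetric category in characteristic zero which satisfies the hypotheses of* (b) *and has no symmetric section.*

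So symmetry must be imposed on the sections, and a further hypothesis on the category. The second and third parts prove the corrected statement (6.2.1). In it $\mathcal N$ is the ideal of negligible morphisms, which equals the radical when the radical is monoidal, as (b) assumes.

**Theorem 2.** *Let $\mathcal A$ be a Kimura category over a field of characteristic zero. Then $\mathcal A\to\mathcal A/\mathcal N$ has a symmetric monoidal section. Any two such sections are related by a monoidal isomorphism lying over the identity.*

The fourth part recovers the principal applications, Théorèmes 3 and 4 of [1], with no loss of generality (7.2.1 and 7.2.2).

**Theorem 3.** *In characteristic zero, every affine group scheme has a homomorphism to a pro-reductive group which is universal up to conjugation.*

### Earlier work

Theorems 2 and 3 are known. O'Sullivan proved them independently of (b) and (c) [12, 13, 14], and the simplest proof of Theorem 2 known to me is his [14, §4.4]. He reduces it to a splitting theorem for a commutative algebra with an action of a pro-reductive group [14, Lemma 4.4.4]. That reduction is his idea, and Part III gives a self-contained account of it.

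The difficulty lies in the theorem on algebras, a relative of Luna's slice theorem [9]. O'Sullivan reaches it in stages through finitely generated algebras. He uses Magid's description of simple equivariant algebras by homogeneous spaces [10], the smoothness of these spaces, and a completeness property resting on the finite generation of invariants.

The contribution here is the direct proof in Part II, which uses none of these and makes no reduction to finite type. It rests on two observations:

1. An equivariant linear equation can be solved as soon as it can be solved at one prime. At a suitable prime, the only smoothness needed is that of a field extension.
2. Each Newton step multiplies the error by an element of one fixed nilpotent matrix algebra, so the iteration stops.

The proof of (a) develops [1, Remarque 12.1.3], which treats existence over an algebraically closed field. The counterexamples use standard constructions: cocycle associators, Drinfeld twists and Deligne's interpolation categories. I know of no earlier notice that (b) and (c) fail. The erratum [2] concerns other statements, and the existence in (b) is used without symmetry in [6, §3.1].

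# I. Radicals and linear sections

This part proves (a) and disproves (b) and (c).

## 1. The linear theorem

### 1.1. Conventions

Categories are small, their Hom sets are $K$-vector spaces, and functors are $K$-linear. We write $\mathcal A^\natural$ for the hull of $\mathcal A$ under finite sums and images of idempotents.

The *radical* consists of the $f:X\to Y$ such that $1-gf$ is invertible for all $g:Y\to X$. It is an ideal, and $\mathrm{rad}(X,X)$ is the Jacobson radical of $\mathrm{End}(X)$ [8]. In a *Wedderburn category*, each $\mathrm{End}(X)$ has nilpotent radical and separable quotient. We use nothing else about such categories.

Recall that an algebra $D$ is separable if it is a direct summand of the bimodule $D\otimes D$. Equivalently, there is an element $\sum a_k\otimes b_k$ with

$$\sum a_kb_k=1,\qquad \sum da_k\otimes b_k=\sum a_k\otimes b_kd\quad(d\in D).\tag{1.1}$$

### 1.2. One object

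The following lemma is Wedderburn's, and no novelty is claimed for its proof.

**1.2.1. Lemma.** *If $\mathfrak n$ is a nilpotent ideal of an algebra $\Lambda$ and $D=\Lambda/\mathfrak n$ is separable, then $\Lambda\to D$ has an algebra section.*

**Proof.** The endomorphisms of the $(D,\Lambda)$-bimodule $D\otimes\Lambda$ surject, with nilpotent kernel, onto those of $D\otimes D$. Lifting an idempotent gives a summand $M$ of $D\otimes\Lambda$ with $M/M\mathfrak n\cong D$. Choose $m\in M$ above $1$. The map $\Lambda\to M$, $\lambda\mapsto m\lambda$, is bijective modulo $\mathfrak n$. Since $M$ is projective over $\Lambda$, it is bijective. The equation $dm=m\sigma(d)$ defines the section $\sigma$. ∎

### 1.3. Several objects

**1.3.1. Theorem.** *Let $\mathcal A$ be a Wedderburn category and $\bar{\mathcal A}=\mathcal A/\mathrm{rad}$.*

*a) The projection $\mathcal A\to\bar{\mathcal A}$ has a section.*

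*b) For two sections $s,s'$, there are $u_X\in1+\mathrm{rad}(X,X)$ with $s'(f)u_X=u_Ys(f)$ for all $f\in\bar{\mathcal A}(X,Y)$.*

**Proof.** a) Lifting orthogonal primitive idempotents writes each object of $\mathcal A$, inside $\mathcal A^\natural$, as a finite sum of objects with local endomorphism rings. These rings have nilpotent radicals, and their residue rings are separable division algebras. A morphism $f$ between two such objects which is not in the radical is invertible: some $gf$ is invertible, and the target is indecomposable.

Choose representatives $P_i=(X_i,e_i)$ of their isomorphism classes, with residue algebras $D_i$, and isomorphisms $X\cong\bigoplus P_i^{\,n_i(X)}$. Morphisms become matrices, and

$$\bar{\mathcal A}(X,Y)=\prod_i\mathrm{Mat}_{n_i(Y)\times n_i(X)}(D_i).\tag{1.2}$$

Applying sections $D_i\to\mathrm{End}(P_i)$ to the entries gives a section of the projection.

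b) View $D_i$ as $\bar e_i\bar{\mathcal A}(X_i,X_i)\bar e_i$, and choose $\sum_k a_{i,k}\otimes b_{i,k}$ for it as in (1.1). The decomposition of $X$ gives $1_X=\sum_j\iota_jp_j$ in $\bar{\mathcal A}$, with $\iota_j\in\bar{\mathcal A}(X_{i(j)},X)\bar e_{i(j)}$ and $p_j\in\bar e_{i(j)}\bar{\mathcal A}(X,X_{i(j)})$. Put

$$u_X=\sum_{j,k}s'(\iota_ja_{i(j),k})\,s(b_{i(j),k}\,p_j).$$

By the first identity in (1.1), $u_X$ lifts $1_X$. By (1.2), the nonzero matrix entries of $f$ lie in the $D_i$. The second identity in (1.1) moves each entry from the argument of $s'$ to that of $s$, which turns $s'(f)u_X$ into $u_Ys(f)$. ∎

## 2. Counterexamples

### 2.1. Three examples

A monoidal section is a section $s$ with a monoidal constraint $\tilde s_{X,Y}:sX\otimes sY\to s(X\otimes Y)$ congruent to $1$ modulo the radical. A monoidal functor isomorphic to a symmetric one is itself symmetric.

**2.1.1. Counterexample.** Let $K$ be any field, and let $\varepsilon^2=0$. Take $\mathbf N^3$ as the set of objects, with $\mathrm{End}(0)=K$, with $\mathrm{End}(a)=K[\varepsilon]$ for $a\ne0$, and with no nonzero morphisms between distinct objects. The tensor product adds objects and multiplies morphisms. This is a Wedderburn category. Its radical consists of the multiples of $\varepsilon$, and is monoidal.

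Any trilinear form $\varphi$ is a normalised $3$-cocycle, so $1+\varepsilon\varphi(a,b,c)$ is an associativity constraint. There is only one linear section. A constraint $\tilde s_{a,b}=1+\varepsilon\gamma(a,b)$ on it must satisfy

$$\gamma(a,b)+\gamma(a+b,c)-\gamma(b,c)-\gamma(a,b+c)=\varphi(a,b,c).\tag{2.1}$$

Take $\varphi=a_1b_2c_3$, and form the alternating sum of (2.1) over the six orderings of the standard basis. The first and third terms cancel by a cyclic permutation. The second and fourth each give zero, being symmetric in two arguments. The right side gives $1$. So *there is no monoidal section*.

Now take $\varphi=0$ and the trivial symmetry. Both $\gamma=0$ and $\gamma=a_1b_2$ define monoidal sections. Only the first is symmetric, so they are not isomorphic.

These conclusions are unchanged on passing to $\mathcal A^\natural$.

**2.1.2. Counterexample.** Let $\operatorname{char}K=0$ and $\mathcal A=\mathrm{Rep}(\mathbb G_a\times\mathbb G_m)$. Its radical is monoidal (7.1.1), and it has a symmetric section $(s,\tilde s)$ (6.2.1).

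The standard generators $e,h$ of the two Lie algebras act as commuting natural endomorphisms of all objects. As $e$ is nilpotent, it lies in the radical. Put $\Theta_{X,Y}=\exp(e_X\otimes h_Y)$. Both $\Theta_{X\otimes Y,Z}(\Theta_{X,Y}\otimes1)$ and $\Theta_{X,Y\otimes Z}(1\otimes\Theta_{Y,Z})$ equal

$$\exp(e\otimes h\otimes1+e\otimes1\otimes h+1\otimes e\otimes h).$$

Hence $(s,\tilde s\Theta)$ is a monoidal section. Its symmetry would mean $\exp(e\otimes h)=\exp(h\otimes e)$. On the product of a Jordan block of size $2$ and the character of weight $1$, this reads $1+e=1$. So the section is not symmetric, and is not isomorphic to $(s,\tilde s)$.

**2.1.3. Counterexample.** Let $\operatorname{char}K=0$ and $t\in K\setminus\mathbf Z$. Let $\mathcal A'$ be the free pseudo-abelian rigid symmetric $K[\varepsilon]$-category on objects $V_\pm$ of dimensions $t\pm\varepsilon$. Its Hom modules are free of finite rank, and $\mathcal A'/\varepsilon$ is semisimple [4, §10]. The involution $\varepsilon\mapsto-\varepsilon$, $V_\pm\mapsto V_\mp$ acts on it. Let $\mathcal A$ be the category of equivariant objects.

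Then $\mathcal A$ is rigid symmetric, with $\mathrm{End}(\mathbf 1)=K$. The morphisms divisible by $\varepsilon$ in $\mathcal A'$ form a monoidal ideal of square zero. The endomorphism algebras of the quotient are fixed algebras of $\mathbf Z/2$ in finite-dimensional semisimple algebras, so they are semisimple. Thus $\mathcal A$ is Wedderburn with monoidal radical.

Let $X=V_+\oplus V_-$, and let $L$ be the unit with the sign action. The morphism $\theta=(1,-1):X\to X\otimes L$ has square $1$, via $L\otimes L\cong\mathbf 1$. Its partial trace is $2\varepsilon:\mathbf 1\to L$, which vanishes modulo the radical.

The class of $L\otimes L\cong\mathbf 1$ has a unique lift. A symmetric section would therefore give a lift of $\bar\theta$ with square $1$ and partial trace $0$. But $\theta$ is the only lift with square $1$ in $\mathrm{End}_{\mathcal A'}(X)=K[\varepsilon]\times K[\varepsilon]$. So *there is no symmetric section*.

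### 2.2. The source of the error

The argument in [1, §13.6] uses the vanishing of $H^2$ for the free algebra on the objects. This produces a cochain $\bar m$ indexed by words. Its value on the two-letter word $AB$ is then used as its value on the one-letter word $A\otimes B$, and these need not agree.

# II. Equivariant algebras

This part contains the main argument, which is commutative algebra. From now on $\operatorname{char}K=0$.

## 3. The largest invariant ideal

### 3.1. Three lemmas

Let $G$ be a pro-reductive $K$-group, not necessarily connected. Its modules are unions of finite-dimensional ones and are semisimple. In particular, *invariants lift along equivariant surjections*.

Let $R$ be a commutative $G$-algebra with $R^G=K$. A proper $G$-ideal has no nonzero invariants, so neither has the sum $J$ of all of them. Thus $J$ is the largest proper $G$-ideal, and $J^G=0$.

**3.1.1. Lemma.** *$R/J$ is reduced.*

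**Proof.** In characteristic zero $\mathcal O(G)$ is geometrically reduced. (We only need products of general linear groups, for which this is evident.) So $\mathcal O(G)\otimes R/\sqrt J$ is reduced. The map from $R$ to this ring given by the coaction kills $J$, hence kills $\sqrt J$. Thus $\sqrt J$ is a proper $G$-ideal, and equals $J$. ∎

**3.1.2. Lemma.** *Let $\mathfrak q\supset J$ be a prime ideal, and $M$ an $R$-module with compatible $G$-action. A finite-dimensional $G$-submodule of $M$ which maps to zero in $M_{\mathfrak q}$ is zero.*

**Proof.** Its annihilator is a $G$-ideal not contained in $\mathfrak q$, so it is $R$. ∎

**3.1.3. Lemma.** *For a $G$-module $V$ of finite dimension $m$, the non-unital algebra $(J\otimes\mathrm{End}\,V)^G$ is nilpotent.*

**Proof.** View an element $M$ as a matrix over $R$. The non-leading coefficients of its characteristic polynomial lie in $J^G=0$, so $M^m=0$. By the Nagata–Higman theorem [7], an algebra in characteristic zero satisfying the identity $x^m=0$ is nilpotent. ∎

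## 4. An equivariant Cohen theorem

### 4.1. The iteration

Let $C\subset R$ be a $G$-subalgebra with $C\cap J=0$. Let $W$ be a finite-dimensional $G$-module with basis $t_1,\dots,t_n$, and put

$$P=C\otimes\mathrm{Sym}\,W=C[t_1,\dots,t_n].$$

A linear map $x:W\to R$ defines a $C$-algebra map $P\to R$, written $f\mapsto f(x)$.

**4.1.1. Proposition.** *Let $x_0:W\to R$ be equivariant, and let $I=\{f\in P: f(x_0)\in J\}$. There is an equivariant $x\equiv x_0\pmod J$ with $I(x)=0$.*

**Proof.** Call $x:W\to R$ *admissible* if it is equivariant and congruent to $x_0$ modulo $J$.

1\) *Choice of a prime.* The rings $C\subset P/I\subset R/J$ are reduced. A minimal prime of a subring is always the contraction of a minimal prime of the larger ring. So there is a prime $\mathfrak q\supset J$ of $R$ which induces minimal primes of both $P/I$ and $C$. Let $\mathfrak p\supset I$ be the corresponding prime of $P$. Then

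$$k=C_{\mathfrak q\cap C}\quad\text{and}\quad k'=P_{\mathfrak p}/I_{\mathfrak p}$$

are fields. Evaluation at any admissible $x$ extends to a $k$-algebra map $P_{\mathfrak p}\to R_{\mathfrak q}$.

2\) *Finitely many equations suffice.* The ring $P_{\mathfrak p}$ is a localisation of $k[t_1,\dots,t_n]$, so it is noetherian. Fix a finite-dimensional $G$-submodule $U\subset I$ which generates $I_{\mathfrak p}$.

For admissible $x$, let the *error* $v(x)\in(J\otimes U^\vee)^G$ be the map $f\mapsto f(x)$ on $U$. Let $\mathfrak a\subset J$ be the $G$-ideal of $R$ generated by its coordinates. The image of $I(x)$ in $R/\mathfrak a$ is a $G$-submodule which maps to zero in $(R/\mathfrak a)_{\mathfrak q}$. By 3.1.2,

$$I(x)\subset\mathfrak a.\tag{4.1}$$

It is therefore enough to find an admissible $x$ with $v(x)=0$.

3\) *The Newton step.* Let $x$ be admissible. By (4.1), it induces a $k$-algebra map $k'\to R_{\mathfrak q}/\mathfrak a_{\mathfrak q}$. A field extension in characteristic zero is formally smooth [11, Th. 26.9], so this lifts to a $k$-algebra map $k'\to R_{\mathfrak q}/\mathfrak a_{\mathfrak q}^2$. On $P$, the lift is evaluation at $x+\delta$ for some linear $\delta:W\to\mathfrak a_{\mathfrak q}$. Since it kills $U$, Taylor's formula shows that the linear system

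$$f(x)+\sum_i\frac{\partial f}{\partial t_i}(x)\,\delta(t_i)\equiv0\pmod{\mathfrak a^2}\qquad(f\in U)\tag{4.2}$$

has a solution after localisation at $\mathfrak q$.

The linear part of (4.2) is an equivariant $R$-linear map

$$\mathfrak a\otimes W^\vee\longrightarrow(R/\mathfrak a^2)\otimes U^\vee.$$

The class of $v(x)$ in its cokernel is invariant and vanishes at $\mathfrak q$, so it is zero by 3.1.2. As invariants lift, (4.2) has an equivariant solution $\delta:W\to\mathfrak a$. Then $x'=x+\delta$ is admissible, and Taylor's formula gives

$$v(x')\in(\mathfrak a^2\otimes U^\vee)^G.$$

4\) *The iteration stops.* The equivariant map

$$\mathfrak a\otimes\mathrm{End}\,U^\vee\to\mathfrak a^2\otimes U^\vee,\qquad M\mapsto Mv(x),$$

is surjective, because the coordinates of $v(x)$ generate $\mathfrak a$. Lifting invariants again, we get $v(x')=Mv(x)$ with $M\in(J\otimes\mathrm{End}\,U^\vee)^G$. This algebra does not depend on $x$, and it is nilpotent by 3.1.3. After $r$ steps from $x_0$ the error is $M_r\cdots M_1v(x_0)$, which is zero for large $r$. ∎

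### 4.2. Splitting

**4.2.1. Theorem.** *Every $G$-subalgebra $C\subset R$ with $C\cap J=0$ is contained in a $G$-subalgebra $D$ with $R=D\oplus J$.*

**Proof.** By Zorn's lemma we may assume $C$ maximal. Let $x_0:W\hookrightarrow R$ be a finite-dimensional $G$-submodule, and take $x$ as in 4.1.1. If $f(x)\in J$, then $f\in I$, so $f(x)=0$. Thus the $G$-subalgebra $P(x)\supset C$ meets $J$ trivially, and equals $C$ by maximality. Hence $W\subset x(W)+J\subset C+J$. As $W$ is arbitrary, $R=C\oplus J$. ∎

### 4.3. The $\mathbf Z/2$-graded variant

A central $z\in G(K)$ with $z^2=1$ grades every $G$-module by $\mathbf Z/2$. Let $\mathrm{Rep}(G,z)$ be the category of finite-dimensional $G$-modules, with the Koszul sign in its symmetry.

**4.3.1. Corollary.** *Theorem 4.2.1 also holds if $R$ is supercommutative for this grading.*

**Proof.** Define $J$ as before. The odd part $R_1$ generates a nil $G$-ideal, so $R_1\subset J$. Hence $C\subset R_0$ and $R_0/(J\cap R_0)=R/J$. So $J\cap R_0$ is a maximal, hence the largest, proper $G$-ideal of $R_0$. Apply 4.2.1 to $R_0$. ∎

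# III. Symmetric sections

This part translates 4.3.1 into Theorem 2, following O'Sullivan [12, 14].

## 5. Tensor categories and algebras

### 5.1. Negligible morphisms

A *tensor category* will mean a rigid symmetric monoidal $K$-category with $\mathrm{End}(\mathbf 1)=K$. A *tensor functor* is a strong symmetric monoidal functor.

A morphism $f$ is *negligible* if $\mathrm{tr}(gf)=0$ for all $g$ in the opposite direction. Taking partial traces shows that these morphisms form a monoidal ideal $\mathcal N$. It is the largest proper one, because a monoidal ideal contains the traces of its endomorphisms. From now on $\pi:\mathcal A\to\bar{\mathcal A}$ denotes the quotient by $\mathcal N$.

If the radical is monoidal, it equals $\mathcal N$. Indeed it is then contained in $\mathcal N$. Conversely, a morphism $X\to\mathbf 1$ outside the radical has a right inverse, so it is not negligible; and by duality a monoidal ideal is determined by its morphisms to $\mathbf 1$.

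### 5.2. Kimura categories

An object is *even* if one of its exterior powers vanishes, and *odd* if one of its symmetric powers does. A *Kimura category* is a pseudo-abelian tensor category in which every object is the sum of an even and an odd one.

**5.2.1. Lemma.** *Every Kimura category $\mathcal A$ receives an essentially surjective tensor functor from some $\mathrm{Rep}(G,z)$, with $G$ a product of general linear groups.*

**Proof.** Let $X$ be even, and let $d$ be maximal with $\Lambda^dX\neq0$. The partial trace of the antisymmetriser $a_{d+1}=0$ is $\frac{\dim X-d}{d+1}a_d$, so $\dim X=d$. Likewise $\dim X=-d$ if $X$ is odd and $d$ is maximal with $S^dX\ne0$.

Let $(X_i)$ list the even and the odd objects, with these integers $d_i$. Put $G=\prod GL(d_i)$, and let $z=(\pm1)_i$ record the parities. The free tensor category on objects of dimensions $\pm d_i$ [4, §10] maps to $\mathcal A$ by the $X_i$, and to $\mathrm{Rep}(G,z)$ by the standard representations.

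By the first and second fundamental theorems for $GL(d)$ [15], the second functor is full, and its kernel is the monoidal ideal generated by the antisymmetrisers (symmetrisers, for odd $X_i$) of degrees $d_i+1$. These vanish in $\mathcal A$. Every representation is a summand of a sum of mixed tensor powers of the standard ones. So the first functor factors through $\mathrm{Rep}(G,z)$. The resulting functor reaches every $X_i\oplus X_j$. ∎

### 5.3. The dictionary

For a tensor functor $T:\mathcal F\to\mathcal A$, let $\mathcal A_T$ be the tensor category with the objects of $\mathcal F$ and with $\mathcal A_T(V,W)=\mathcal A(TV,TW)$. Its morphisms are tensored using the constraint of $T$.

Take $\mathcal F=\mathrm{Rep}(G,z)$, with $G$ a product of general linear groups. Put $R=\bigoplus_V\mathcal A_T(V,\mathbf 1)\otimes V$, the sum being over the irreducible representations. By semisimplicity,

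$$\mathrm{Hom}_G(V,R)=\mathcal A_T(V,\mathbf 1)\qquad\text{naturally in }V\in\mathcal F.$$

The tensor product of morphisms to $\mathbf 1$ makes $R$ a supercommutative $G$-algebra with $R^G=K$. By duality, each $f\in\mathcal A_T(V,W)$ corresponds to a $G$-map $f^\flat:V\otimes W^\vee\to R$.

**5.3.1. Sorite.** *Assign to a $G$-submodule $M\subset R$ the morphisms $f$ with $\operatorname{Im}f^\flat\subset M$. This assignment preserves sums and intersections. It identifies $G$-subalgebras with the linear monoidal subcategories of $\mathcal A_T$ containing the image of $\mathcal F$, and $G$-ideals with monoidal ideals. In particular $J$ corresponds to $\mathcal N$.*

**Proof.** Sums and intersections are preserved by semisimplicity. Both $(g\circ f)^\flat$ and $(f\otimes g)^\flat$ are obtained from $f^\flat\otimes g^\flat$ by precomposing with a morphism of $\mathcal F$. So their images lie in $\operatorname{Im}f^\flat\cdot\operatorname{Im}g^\flat$. For $f$ coming from $\mathcal F$, we have $\operatorname{Im}f^\flat\subset K$. Hence subalgebras give subcategories, and ideals give ideals.

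Conversely, such a subcategory or ideal is stable under $f\leftrightarrow f^\flat$, so it is determined by its morphisms to $\mathbf 1$. These form a subfunctor of $\mathrm{Hom}_G(-,R)$, which by semisimplicity is $\mathrm{Hom}_G(-,M)$ for a unique $M$. Stability under tensor product makes $M$ a subalgebra, respectively an ideal. ∎

## 6. Existence and uniqueness

### 6.1. Complements to the negligible ideal

Keep $\mathcal F$ as in 5.3.

**6.1.1. Proposition.** *Let $\mathcal F\xrightarrow{E}\mathcal C\xrightarrow{\Phi}\mathcal A$ be tensor functors, where $\mathcal C$ has no nonzero negligible morphism. For $X,Y$ in the essential image of $E$, there are decompositions*

$$\mathcal A(\Phi X,\Phi Y)=\mathcal D(X,Y)\oplus\mathcal N(\Phi X,\Phi Y)$$

*such that $\mathcal D(X,Y)\supset\Phi\,\mathcal C(X,Y)$ and $\mathcal D$ is stable under composition and tensor product in $\mathcal A_\Phi$.*

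**Proof.** The monoidal ideal $\Phi^{-1}(\mathcal N)$ is proper, hence zero. So the image of $\mathcal C_E$ in $\mathcal A_{\Phi E}$ meets $\mathcal N$ trivially. By 5.3.1 and 4.3.1, it lies in a monoidal subcategory $\mathcal D$ complementary to $\mathcal N$. Transport $\mathcal D$ along isomorphisms $X\cong EV$ of $\mathcal C$. The choices do not matter, because $\mathcal D$ contains the image of $\mathcal C_E$. ∎

### 6.2. The splitting theorem

**6.2.1. Theorem.** *Let $\mathcal A$ and $\mathcal B$ be Kimura categories.*

*a) There is a tensor functor $s:\bar{\mathcal A}\to\mathcal A$ with $\pi s=\mathrm{id}$.*

*b) For tensor functors $s,s':\bar{\mathcal B}\to\mathcal A$, every monoidal isomorphism $\bar u:\pi s\to\pi s'$ lifts to a monoidal isomorphism $s\to s'$.*

Theorem 2 follows on taking $\mathcal B=\mathcal A$ and $\bar u=\mathrm{id}$.

**Proof.** a) Take $T:\mathcal F\to\mathcal A$ as in 5.2.1, and apply 6.1.1 with $E=\mathrm{id}$ and $\Phi=T$. Then $\mathcal D\to\overline{\mathcal A_T}$ is an isomorphism of tensor categories. Its inverse is a section $\sigma$ for $\mathcal A_T$.

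The evident tensor functor $Q:\mathcal A_T\to\mathcal A$ is an equivalence. Choose a tensor quasi-inverse $Q'$ and a monoidal isomorphism $\alpha:\mathrm{id}\to QQ'$. Conjugating $Q\sigma\bar Q'$ by the $\alpha_X$ gives the section $s$.

b) Let $\mathcal C=(\bar{\mathcal B}\otimes_K\bar{\mathcal B})^\natural$. It is generated by pairs $(X,Y)$, whose Hom spaces are tensor products of those of $\bar{\mathcal B}$. Their trace pairings are tensor products of nondegenerate pairings, so $\mathcal C$ has no nonzero negligible morphism.

By 5.2.1 there is an essentially surjective tensor functor $\mathrm{Rep}(G,z)\to\bar{\mathcal B}$. Two copies of it give a tensor functor

$$E:\mathrm{Rep}(G\times G,(z,z))=\big(\mathrm{Rep}(G,z)\otimes_K\mathrm{Rep}(G,z)\big)^\natural\to\mathcal C$$

whose essential image contains all pairs. Since $s$ and $s'$ are symmetric, $\Phi(X,Y)=sX\otimes s'Y$ defines a tensor functor $\mathcal C\to\mathcal A$. Take $\mathcal D$ as in 6.1.1.

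Let $u_X:sX\to s'X$ be the unique lift of $\bar u_X$ in $\mathcal D((X,\mathbf 1),(\mathbf 1,X))$. In each of the equations

$$s'(f)\,u_X=u_Y\,s(f),\qquad \tilde s'_{X,Y}\,(u_X\otimes u_Y)\,\tilde s_{X,Y}^{-1}=u_{X\otimes Y},\qquad u_{\mathbf 1}=1,$$

both sides lie in $\mathcal D$ and agree modulo $\mathcal N$. So the equations hold. For the same reason, the lift of $\bar u_X^{-1}$ in $\mathcal D$ is inverse to $u_X$. ∎

# IV. Envelopes

This part checks that the corrected theorem suffices for the applications to groups. The deduction is that of [1, §§18–20]; see also [6, §3.1].

## 7. Pro-reductive envelopes

### 7.1. Representations

Let $H$ be an affine $K$-group, $\mathcal A=\mathrm{Rep}(H)$, and $\omega_H$ the forgetful functor.

**7.1.1. Lemma.** *$\mathcal A$ is a Kimura category, its radical is $\mathcal N$, and $\bar{\mathcal A}$ is abelian semisimple.*

**Proof.** All objects are even. As Hom spaces are finite-dimensional, $f$ is in the radical if and only if every $gf$ is nilpotent. Taking traces of powers, this holds if and only if every $gf$ has trace zero. The last assertion follows from (1.2), since the $P_i$ are objects of $\mathcal A$. ∎

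We use neutral Tannaka duality in the following form [5, §2].

* An abelian tensor category with an exact faithful tensor functor to finite-dimensional vector spaces is equivalent to some $(\mathrm{Rep}(L),\omega_L)$. It is semisimple exactly when $L$ is pro-reductive.
* The map $\phi\mapsto\phi^*$ identifies $L(K)$-conjugacy classes of homomorphisms $H\to L$ with isomorphism classes of tensor functors $\Psi:\mathrm{Rep}(L)\to\mathrm{Rep}(H)$ such that $\omega_H\Psi\cong\omega_L$.

### 7.2. The universal property

**7.2.1. Theorem.** *There is a homomorphism $\iota:H\to\hat H$, with $\hat H$ pro-reductive, which induces for every pro-reductive $L$ a bijection*

$$\mathrm{Hom}(\hat H,L)/L(K)\longrightarrow\mathrm{Hom}(H,L)/L(K).$$

**Proof.** Let $s$ be a section as in 6.2.1 a). The functor $\omega_Hs$ is faithful, and it is exact because $\bar{\mathcal A}$ is semisimple. It identifies $\bar{\mathcal A}$ with $\mathrm{Rep}(\hat H)$ for a pro-reductive $\hat H$, and $s$ with $\iota^*$ for some $\iota$.

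For $\psi:\hat H\to L$, we have $\psi^*=\pi s\psi^*=\pi(\psi\iota)^*$. This proves injectivity.

Let $\phi:H\to L$. By 7.1.1, $\mathrm{Rep}(L)$ has no nonzero negligible morphism, so 6.2.1 b) gives $\phi^*\cong s\pi\phi^*$. Hence $(\omega_Hs)(\pi\phi^*)\cong\omega_L$, and $\pi\phi^*\cong\psi^*$ for some $\psi:\hat H\to L$. Then $(\psi\iota)^*\cong\phi^*$, which proves surjectivity. ∎

**7.2.2. Corollary.** *Let $\phi:H\to L$ be a homomorphism to a reductive group. Any two closed reductive subgroups $M_1,M_2$ of $L$, minimal among those containing $\phi(H)$, are conjugate by an element of $L(K)$ centralising $\phi(H)$.*

**Proof.** Apply 7.2.1 to $M_i$ and conjugate within $M_i$. This gives $\psi_i:\hat H\to M_i$ with $\psi_i\iota=\phi$. The image of $\psi_i$ is reductive, so it is $M_i$ by minimality. By 7.2.1 for $L$, some $g\in L(K)$ conjugates $\psi_1$ to $\psi_2$. It carries $M_1$ to $M_2$ and fixes $\phi$. ∎
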